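# A short proof of the sharp bound for parallel peeling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiang, Mitzenmacher and Thaler proved that, below the $k$-core threshold, parallel peeling empties a random $r$-uniform hypergraph in $\log\log n/\log((k-1)(r-1))+O(1)$ rounds. We give a short, self-contained proof of this bound and of the matching lower bound. A vertex that survives many rounds forces the hypergraph to contain a tall complete tree or a small dense subgraph, and a union bound excludes each.

## 1. Introduction

Fix integers $k,r\ge2$ with $k+r\ge5$, and put
$$d=(k-1)(r-1)\ge 2 .$$
In each round of *parallel peeling*, all vertices of degree less than $k$ are deleted from an $r$-uniform hypergraph on $[n]$, together with their edges. Let $V_t$ be the set of vertices left after $t$ rounds. Thus $V_0=[n]$, and
$$v\in V_{t+1}\iff v\text{ lies in at least $k$ edges contained in }V_t. \tag{1}$$
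Let $R$ be the least $t$ with $V_t=\emptyset$, or $\infty$ if there is none. Define
$$\psi(x)=\Pr(\mathrm{Po}(x)\ge k-1),\qquad c^*=\min_{x>0}\frac{x}{r\,\psi(x)^{r-1}}. \tag{2}$$
The number $c^*$ is the threshold for a nonempty $k$-core [7, 8], but we use only the formula (2).

**Theorem** (Jiang, Mitzenmacher and Thaler [4, Theorems 1 and 2]). *Fix $0<c<c^*$, and let $G$ be a random $r$-uniform hypergraph with $n$ vertices and $m=\lfloor cn\rfloor$ edges. There is a constant $C=C(k,r,c)$ such that, with probability $1-o(1)$,*
$$\left|R-\frac{\ln\ln n}{\ln d}\right|\le C .$$

Our proof gives failure probability at most $(\ln n)^{O(1)}/n$, whether or not repeated edges are allowed. The separate results of [4], such as those above the threshold, are not treated here.

### Previous proofs

Achlioptas and Molloy [1] proved that $R=O(\log n)$ with high probability.

The proof of the sharp bound in [4] first bounds the sizes of all neighbourhoods of radius $O(\log\log n)$ and conditions on that bound. It then couples a neighbourhood with a Poisson branching process. The coupling error is $\mathrm{polylog}(n)/n$, which is too large for a union bound over the vertices. A further argument therefore amplifies the estimate and handles repeated vertices, separately for $r=2$ and $r\ge3$. The lower bound uses a martingale inequality.

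Gao [2] gave a short proof of the weaker bound
$$R\le\Big(\frac1{\ln(k(r-1)/r)}+o(1)\Big)\ln\ln n .$$
It quotes from [1] the theorem that, after a constant number of rounds, all remaining components have size $O(\log n)$. That theorem rests on an analysis of the remaining degree sequence and a hypergraph version of the Molloy–Reed theorem. Gao's later work [3] treats densities approaching $c^*$, and gives $O(\log\log n)$ for fixed $c<c^*$.

### What is new

The contribution is the proof. It gives the exact leading constant and the additive $O(1)$, and it quotes no theorem about random hypergraphs.

The main change is to estimate the probability that a vertex *is the root of a complete tree*, instead of the probability that it survives. The former is at most its branching-process value, with no error term (Lemma 3). So a union bound applies directly, and neighbourhood sizes, total variation estimates and amplification all disappear. One deterministic lemma, the same for all $k$ and $r$, connects survival to trees (Lemma 1). The lower bound is a greedy search for a tree.

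The tools are classical. Witness trees are standard in load balancing [9]. Lemma 3 uses McDiarmid's coin-splitting argument [6]. Lemma 2 is a standard count, and local sparsity is also used in [2, 4]. The analysis of the recursion in Lemma 4 is essentially that of [4]. Complete subtrees of sparse random graphs ($r=2$) were studied, for a detection problem, by Massoulié, Stephan and Towsley [5].

## 2. Notation

**The model.** Let $f_1,f_2,\dots$ be independent uniform $r$-subsets of $[n]$, and let $G$ have the edges $f_1,\dots,f_m$. These are distinct with probability $\prod_{i<m}\big(1-i/\binom nr\big)$, which is bounded away from $0$ as $n\to\infty$. Conditioning on this event gives the model without repeated edges, so it suffices to treat $G$.

For a constant $\lambda>0$, let $N\sim\mathrm{Po}(\lambda n/r)$ be independent of the $f_i$. Let $H_\lambda$ have the edge set $\{f_1,\dots,f_N\}$, with repeats discarded. Each $r$-set is an edge of $H_\lambda$ independently with probability
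$$p=1-e^{-\lambda/D},\qquad\text{where } D=\binom{n-1}{r-1}.$$
By Chebyshev's inequality for $N$, with probability $1-O(1/n)$ the edge sets satisfy
$$G\subseteq H_\lambda\ \text{ if }\lambda>rc,\qquad H_\lambda\subseteq G\ \text{ if }\lambda<rc. \tag{3}$$

**Trees.** The rooted hypertree $T_0$ is a single vertex. To form $T_{h+1}$, take $k-1$ edges that share the root and are otherwise disjoint. Then hang a separate copy of $T_h$ from each of their other $d$ vertices.

Define $W_{h+1}$ in the same way, but with $k$ edges at the root. It has $k(r-1)$ hanging copies of $T_h$, which we call its *branches*. The *generation* of a vertex is its distance from the root.

**Incidence graphs.** The incidence graph of a hypergraph has a *node* for each vertex and for each edge. It has a *link* between $v$ and $f$ whenever $v\in f$. Let $B$ be the incidence graph of $G$. Call a graph *dense* if it has more links than nodes.

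## 3. The upper bound

**Lemma 1.** *If $V_{h+1}\neq\emptyset$, then $G$ contains a copy of $T_h$, or $B$ has a dense subgraph with at most $4kr(h+1)$ nodes.*

*Proof.* Let $W$ be the incidence graph of $W_{h+1}$. It is an ordinary tree of height $2h+2$. We build a graph homomorphism $\varphi:W\to B$ from the top down, sending the vertices of generation $i$ into $V_{h+1-i}$.

Send the root to any vertex of $V_{h+1}$. Suppose that a vertex $x$ of generation $i\le h$ has been mapped. By (1), $\varphi(x)$ lies in at least $k$ edges contained in $V_{h-i}$. Send the child edges of $x$ to distinct such edges, avoiding the image of the parent edge of $x$ if there is one. Send the other $r-1$ vertices of each child edge bijectively to the other $r-1$ vertices of its image. The resulting map is *locally injective*: distinct neighbours of a node have distinct images.

If $\varphi$ is injective on some branch, then $G$ contains $T_h$. Otherwise, choose in each branch a shortest path joining two distinct nodes with the same image. By local injectivity this path has length at least $3$, so by minimality it is mapped onto a cycle.

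Let $S$ be the smallest subtree of $W$ containing all the chosen paths. Let $F=\varphi(S)$ consist of the images of its nodes and links. Then:

- Each leaf of $S$ is an end of a chosen path, so its image lies on a cycle of $F$.
- Every other node of $S$ has degree at least $2$ in $S$. By local injectivity, its image has degree at least $2$ in $F$.
- Since $S$ meets every branch, it contains all $k$ links at the root and all $r$ links at each root edge. So $F$ has a node of degree at least $\max(k,r)\ge3$.

Thus $F$ has average degree greater than $2$, which means that it is dense. Finally, $S$ has at most $2k(r-1)$ leaves and height at most $2h+2$. So it has at most $1+4k(r-1)(h+1)\le4kr(h+1)$ nodes. ∎

We now bound the probability of each alternative.

**Lemma 2.** *If $L=O(\ln\ln n)$, then $B$ has a dense subgraph on at most $L$ nodes with probability at most $(\ln n)^{O(1)}/n$.*

*Proof.* A random edge contains $i$ given vertices with probability at most $(r/n)^i$, and the edges are independent. So any $j+1$ given links are all present with probability at most $(r/n)^{j+1}$. Take a union bound over sets of $j\le L$ nodes and $j+1$ links among them. Using $\binom ab\le(ea/b)^b$, the probability is at most
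$$
\sum_{j=1}^{L}\binom{n+m}{j}\binom{j^2}{j+1}\Big(\frac rn\Big)^{j+1}
\le\sum_{j=1}^{L}\Big(\frac{e(1+c)n}{j}\Big)^{j}\Big(\frac{erj}{n}\Big)^{j+1}
\le\frac{erL^2}{n}\big(e^2r(1+c)\big)^{L}. \qquad∎
$$

Define
$$\rho_0=1,\qquad \rho_{i+1}=\Pr\big(\mathrm{Bin}(D,\,p\rho_i^{\,r-1})\ge k-1\big).$$

**Lemma 3.** *For every $h\ge0$ and $v\in[n]$, the probability that $H_\lambda$ contains a copy of $T_h$ rooted at $v$ is at most $\rho_h$.*

*Proof.* Unfold the complete $r$-uniform hypergraph on $[n]$ into a hypertree $\Gamma$ of height $h$, as follows. The root has label $v$. A vertex of generation less than $h$ with label $w$ has $D$ child edges, one for each $r$-set $f\ni w$. The edge for $f$ has *type* $f$, and its $r-1$ new vertices are labelled by the elements of $f\setminus\{w\}$.

Call an edge of $\Gamma$ *open* if its type is an edge of $H_\lambda$. So all edges of one type share one coin of bias $p$, and different types have independent coins. Let $\mathcal E$ be the event that $\Gamma$ contains an open copy of $T_h$, with the same root, *whose edges have distinct types*. A copy of $T_h$ rooted at $v$ in $H_\lambda$ lifts to such a copy. So it suffices to show that $\Pr(\mathcal E)\le\rho_h$.

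For one type $f$ at a time, replace the shared coin by independent coins of bias $p$, one for each edge of type $f$. We claim that this never decreases $\Pr(\mathcal E)$.

To see this, condition on the states of all edges of other types. Each copy allowed in $\mathcal E$ uses at most one edge of type $f$. Hence either $\mathcal E$ is already decided, or it holds exactly when at least one of some $s\ge1$ specified edges of type $f$ is open. In the second case, the replacement changes its conditional probability from $p$ to $1-(1-p)^s\ge p$. This proves the claim.

After all the replacements, the edges of $\Gamma$ are open independently. A vertex has an open $T_{i+1}$ hanging from it exactly when at least $k-1$ of its $D$ child edges are open and have an open $T_i$ hanging from each of their $r-1$ new vertices. By induction, the root has an open $T_h$ with probability $\rho_h$. This event contains $\mathcal E$. ∎

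**Lemma 4.** *If $\lambda<rc^*$, there is an integer $I$, independent of $n$, such that $\rho_{I+j}\le\exp(-d^{\,j})$ for all $j\ge0$.*

*Proof.* For $y\in[0,1]$, concavity gives
$$py\le1-e^{-\lambda y/D}=\Pr\big(\mathrm{Po}(\lambda y/D)\ge1\big).$$
Summing $D$ independent copies shows that $\mathrm{Bin}(D,py)$ is stochastically dominated by $\mathrm{Po}(\lambda y)$. Hence $\rho_{i+1}\le\psi(\lambda\rho_i^{\,r-1})$.

By (2), $\psi(x)^{r-1}\le x/(rc^*)$. By Markov's inequality, $\psi(x)\le\mathbb E\binom{\mathrm{Po}(x)}{k-1}\le x^{k-1}$. These two bounds give
$$\rho_{i+1}\le\theta\rho_i\qquad\text{and}\qquad\rho_{i+1}\le A\rho_i^{\,d},$$
where $\theta=(\lambda/(rc^*))^{1/(r-1)}<1$ and $A=\max(1,\lambda^{k-1})$.

Choose $I$ with $A\theta^I\le1/e$. The first inequality gives $A\rho_I\le1/e$. Since $d\ge2$, the second gives $A\rho_{i+1}\le(A\rho_i)^d$. Therefore $\rho_{I+j}\le A\rho_{I+j}\le\exp(-d^{\,j})$. ∎

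**Proof of the upper bound.** Fix $\lambda\in(rc,rc^*)$ and put
$$h=I+\lceil\log_d(2\ln n)\rceil .$$
Lemma 4 gives $\rho_h\le n^{-2}$. By (3) and Lemma 3, $G$ contains $T_h$ with probability at most $n\rho_h+O(1/n)=O(1/n)$. By Lemma 2, the other alternative of Lemma 1 has probability at most $(\ln n)^{O(1)}/n$. Outside these two events $V_{h+1}=\emptyset$, so
$$R\le h+1=\frac{\ln\ln n}{\ln d}+O(1). \qquad∎$$

## 4. The lower bound

Suppose that $G$ contains a copy of $W_t$. By (1) and induction on $i$, its vertices of generation at most $t-i$ lie in $V_i$. In particular its root lies in $V_t$, so $R>t$. By (3), it therefore suffices to find $W_t$ in $H_\lambda$ for $\lambda=rc/2$ and some $t=\log_d\ln n-O(1)$.

The number of vertices of $W_t$ is
$$1+k(r-1)(1+d+\dots+d^{t-1})\le s:=kr\,d^{\,t}.$$

We make $\lceil\sqrt n\,\rceil$ successive attempts to grow $W_t$ greedily. Call a vertex *used* once it has been placed in a tree, in the current attempt or an earlier one. Each attempt starts at an unused root and expands the vertices of generation less than $t$ one at a time.

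To expand $w$, take $k$ disjoint sets of $\lfloor n/(2k)\rfloor$ unused vertices. In each set, look for $r-1$ vertices that form an edge of $H_\lambda$ with $w$. If any of the $k$ searches fails, abandon the attempt. Otherwise add one edge from each search to the tree, omitting the last one unless $w$ is the root.

No $r$-set is inspected twice. Indeed, each set inspected at $w$ consists of $w$ and unused vertices, whereas each set inspected earlier contains a previously expanded vertex. So, as long as at most $n/2$ vertices are used, an expansion succeeds, given the past, with probability
$$\Big(1-\exp\Big(-\frac\lambda D\binom{\lfloor n/(2k)\rfloor}{r-1}\Big)\Big)^k\ \xrightarrow[n\to\infty]{}\ \big(1-e^{-\lambda(2k)^{1-r}}\big)^k>0 .$$
For large $n$ this is at least $e^{-b}$, where $b=b(k,r,c)>0$ is a constant.

Let $t$ be the largest integer with $kr\,d^{\,t}\le(\ln n)/(4b)$. Then $t=\log_d\ln n-O(1)$. For large $n$, all the attempts together use at most $s\lceil\sqrt n\,\rceil\le n/2$ vertices. Given the past, each attempt succeeds with probability at least $e^{-bs}\ge n^{-1/4}$. So they all fail with probability at most $\exp(-n^{1/4})$.

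Hence $R>t$ with probability $1-O(1/n)$. This completes the proof of the Theorem. ∎
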